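\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Kup}{\mathcal{K}}
\newcommand{\Skein}{\mathscr{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cob}{\mathbf{Cob}}
\newcommand{\nc}{\mathsf{nc}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\co}{\colon}
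\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title{Non-compact (2+1)-TQFTs from invariants of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which invariants of closed 3-manifolds come from finite dimensional non-compact (2+1)-TQFTs. Every such theory is the direct sum of a genuine TQFT and a nilpotent theory. The invariants of nilpotent theories are exactly those that have finite rank in each genus and vanish when the first Betti number is positive, and the irreducible nilpotent theories correspond bijectively to the multiplicative invariants of this kind. Over $\C$, those depending only on first homology are classified by the even multiplicative quasi-polynomials that vanish at zero. We deduce that every irreducible nilpotent complex theory lies in families with arbitrarily many parameters. We also construct irreducible theories whose dimensions grow doubly exponentially with the genus, and whose invariants therefore come from no chromatic category.
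\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In a (2+1)-TQFT in the sense of Atiyah \cite{At}, the invariant of $S^1\times S^2$ is the dimension of the space of the sphere. The invariants built from non-semisimple categories typically vanish on this manifold, and so they call for weaker axioms. One solution is to keep only the subcategory $\cob^\nc\subset\cob$ of cobordisms in which every component meets the source. Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV} showed that the admissible skein modules of a chromatic category, for instance of a spherical finite tensor category, form a finite dimensional symmetric monoidal functor on $\cob^\nc$, that is, a \emph{non-compact TQFT}. They also showed that this functor extends to $\cob$ precisely when the category is semisimple of nonzero dimension.

This paper is about the converse problem. We start from an arbitrary finite dimensional non-compact TQFT, with no category in sight, and ask which invariants of closed 3-manifolds it can have and whether it must resemble the categorical examples. There are three sets of results.

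The first describes all possible invariants. Every finite dimensional non-compact TQFT is the direct sum of a genuine TQFT and a \emph{nilpotent} theory, meaning one in which the space of the sphere is a nilpotent algebra (Theorem~\ref{T:split}). Say that an invariant $Z$ has \emph{finite rank} if for each connected surface $\Sigma$ the matrix $Z(X\cup_\Sigma Y)$, indexed by the connected manifolds $X$ and $Y$ on the two sides of $\Sigma$, has finite rank. We prove (Theorem~\ref{T:real} and Corollary~\ref{C:char}):
\begin{quote}
\emph{An invariant comes from a nilpotent theory if and only if it has finite rank and vanishes on every manifold with $b_1>0$.}
\end{quote}
Over an algebraically closed field, the irreducible theories that do not extend to $\cob$ are in bijection with the invariants of this kind that are multiplicative under connected sum (Theorem~\ref{T:irr}).

The second set of results makes the classification explicit for complex invariants that depend only on first homology. They are the functions
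$$Z_f(M)=\prod_i f(d_i),\qquad H_1(M)\cong\bigoplus_i\Z/d_i\Z,$$
where $f$ is an even multiplicative quasi-polynomial with $f(0)=0$ (Theorem~\ref{T:hom}). The proof also shows that the analogue of Ocneanu rigidity \cite{ENO} fails for \emph{every} irreducible nilpotent complex theory: each one belongs to families of pairwise non-isomorphic theories with any number of parameters (Theorem~\ref{T:deform}).

The third shows that categories account for only part of the picture. The spaces of a chromatic category grow at most exponentially with the genus. We find irreducible theories with faster growth, including doubly exponential growth (Theorem~\ref{T:growth}). For example, there is a finite dimensional non-compact TQFT whose invariant is $1$ if $\pi_1(M)$ has no nontrivial homomorphism to $A_5$, and $0$ otherwise. For large $g$, every theory with this invariant has dimension at least $2^{c\cdot60^g}$ in genus $g$, where $c>0$ is a constant.

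The scope of these results is limited in three ways. We do not classify the genuine summand. We list the invariants of finite rank only in the homological case, and do not claim that the new invariants separate manifolds that older ones cannot. Finally, we do not settle the harder question of whether some finite dimensional theory represents the mapping class groups faithfully.

Several of the ideas used here have earlier sources. The closest is Kerler's work on half-projective TQFTs \cite{Ke}, in which a gluing that creates a cycle is multiplied by a parameter that may be zero, and which relates this to the vanishing of non-semisimple invariants when $b_1>0$ (see also \cite{Oh}). Our construction combines that mechanism with the universal construction of \cite{BHMV}. The splitting by an idempotent follows Sawin \cite{Sa}. Rank conditions of the above type appear in graph theory \cite{FLS}, and Boolean versions of the universal construction appear in \cite{IK}. Non-compact theories from modular categories are studied in \cite{DGGPR,La,D}, and the classification problem for extended theories is raised in \cite{La}. The two substantial outside results that we use, due to Bell, Bruin and Coons \cite{BBC} and to Dunfield and Thurston \cite{DT}, are stated where they are needed.

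\medskip
In what follows $\kk$ is a field. Manifolds are smooth, compact and oriented, and surfaces are closed.

\section{Nilpotent theories}

In this section we fix the terminology and split any non-compact TQFT into a genuine part and a nilpotent part.

\subsection{Non-compact TQFTs}\label{SS:def}
Let $\cob$ be the symmetric monoidal category of surfaces and 3-dimensional cobordisms. Let $\cob^\nc$ be the subcategory of cobordisms all of whose components have nonempty source. By a \emph{theory} we mean a symmetric monoidal functor $V\co\cob^\nc\to\Vect_\kk$ with finite dimensional values. It is \emph{genuine} if it extends to a symmetric monoidal functor on $\cob$.

To give a theory is to give a space $V(\Sigma)$ for each connected surface and a map
$$V(W)\co\bigotimes_iV(\Sigma_i)\to\bigotimes_jV(\Sigma'_j)$$
for each connected cobordism $W\co\bigsqcup_i\Sigma_i\to\bigsqcup_j\Sigma'_j$ in $\cob^\nc$. These data are extended to disjoint unions by tensor products. They define a theory if identities are preserved and $V(W'\circ W)=V(W')V(W)$ whenever $W'\circ W$ is connected.

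A \emph{morphism} of theories is a monoidal natural transformation. A \emph{subtheory} of $V$ is a family of subspaces of the $V(\Sigma)$, for $\Sigma$ connected, whose tensor products are preserved by all cobordisms. The \emph{direct sum} $V_1\oplus V_2$ assigns $V_1(\Sigma)\oplus V_2(\Sigma)$ to a connected surface. A connected cobordism acts through $V_i$ on the tensors all of whose factors lie in $V_i$, and by zero on mixed tensors.

\subsection{The algebra of the sphere}
Let $V$ be a theory and set $A=V(S^2)$. The 3-sphere minus three balls, viewed as a cobordism $S^2\sqcup S^2\to S^2$, makes $A$ a commutative associative algebra, possibly without unit.

Let $W\co\Sigma\to\Sigma'$ be any connected cobordism in $\cob$. Removing a ball from its interior gives a cobordism $\dot W\co S^2\sqcup\Sigma\to\Sigma'$, which lies in $\cob^\nc$ and does not depend on the choice of the ball. For $a\in A$, put
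$$V_a(W)=V(\dot W)(a\otimes-)\co V(\Sigma)\to V(\Sigma').$$
In particular, $V_a(M)\in\kk$ for a closed connected 3-manifold $M$. For a connected surface $\Sigma$, we write $\lambda_a$ for the endomorphism $V_a(\Sigma\times[0,1])$ of $V(\Sigma)$. On $V(S^2)$ it is multiplication by $a$.

\begin{lemma}\label{L:ball}
Let $W$ be a connected cobordism and let $a,b,a_1,\dots,a_n\in A$, with $n\geq1$.
\begin{enumerate}
\item Removing $n$ balls from $W$ and inserting $a_1,\dots,a_n$ on the new spheres gives the map $V_{a_1\cdots a_n}(W)$.
\item Composing $V_b(W)$ with $\lambda_a$ on any one boundary component gives $V_{ab}(W)$. In particular $\lambda_a\lambda_b=\lambda_{ab}$.
\item If $W$ lies in $\cob^\nc$, then composing $V(W)$ with $\lambda_a$ on any one boundary component gives $V_a(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ is connected, finitely many disjoint balls can be isotoped into a single ball, which gives (a). A ball can also be isotoped into a collar of any boundary component, which gives (c) and, together with (a), gives (b).
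\end{proof}

\subsection{The splitting theorem}
We call $V$ \emph{nilpotent} if $A^n=0$ for some $n$.

\begin{theorem}\label{T:split}
Let $V$ be a theory.
\begin{enumerate}
\item There is a canonical decomposition $V=V^{\mathrm{gen}}\oplus V^{\mathrm{nil}}$ with $V^{\mathrm{gen}}$ genuine and $V^{\mathrm{nil}}$ nilpotent. The theory $V$ is genuine if and only if $V^{\mathrm{nil}}=0$.
\item If $V$ is nilpotent and $M$ is a closed connected 3-manifold with $b_1(M)>0$, then $V_a(M)=0$ for all $a\in A$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{SS:pf-split}.

\begin{example}\label{E:chr}
Let $\cc$ be a chromatic category that is not semisimple of nonzero dimension, and let $\Skein$ be its theory \cite[Theorem 3.3]{CGPV}. By \cite[Section 3.5]{CGPV}, the product of $\Skein(S^2)$ is zero, so $\Skein$ is nilpotent. By \cite[Theorem 3.5]{CGPV}, the chromatic invariant is $\Kup_\cc(M)=\Skein_a(M)$ for a suitable $a$. It therefore vanishes when $b_1(M)>0$. It is multiplicative under connected sum if the m-trace of $\cc$ is unique up to a scalar \cite[Corollary 3.6]{CGPV}.
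\end{example}

\subsection{Proof of Theorem~\ref*{T:split}}\label{SS:pf-split}
(a) Adjoin a unit to $A$. The resulting algebra $\kk\oplus A$ is a finite product of local Artinian algebras, and the projection to $\kk$ is nonzero on exactly one factor. Write $1-e$ for the unit of that factor. Then $e$ is an idempotent of $A$, and $\{a\in A: ea=0\}$ is the maximal ideal of that factor, so it is nilpotent.

For connected $\Sigma$, let $V^{\mathrm{gen}}(\Sigma)$ and $V^{\mathrm{nil}}(\Sigma)$ be the image and the kernel of the projector $\lambda_e$. By Lemma~\ref{L:ball}(c), this projector can be moved through a connected cobordism from any boundary component to any other. As there is at least one incoming component, both families are subtheories and mixed tensors are sent to zero. Thus $V=V^{\mathrm{gen}}\oplus V^{\mathrm{nil}}$, and $V^{\mathrm{nil}}$ is nilpotent.

To extend $V^{\mathrm{gen}}$ to $\cob$, send a connected cobordism $W$ to the restriction of $V_e(W)$. By parts (b) and (c) of Lemma~\ref{L:ball}, this map takes values in the spaces of $V^{\mathrm{gen}}$, and it agrees with $V^{\mathrm{gen}}(W)$ when $W$ lies in $\cob^\nc$. Composition is preserved by part (a), since $e^n=e$. Conversely, if $V$ is genuine, then the ball $\emptyset\to S^2$ gives a unit $u$ of $A$ with $\lambda_u=\id$ on every surface. Hence $e=u$ and $V^{\mathrm{nil}}=0$.

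(b) A nonzero class in $H_2(M)$ is represented by an embedded surface, and some component $F$ of this surface is non-separating. Cutting $M$ along $F$ gives a connected cobordism $W\co F\to F$. Let $W^\flat\co\emptyset\to F\sqcup\bar F$ be the same manifold with both boundary components outgoing. Let $E\co\bar F\sqcup F\to\emptyset$ be the cylinder, which lies in $\cob^\nc$. Write $V_a(W^\flat)=\sum_ix_i\otimes y_i$. Gluing one end of $E$ to $W^\flat$ gives $W$, and gluing both ends gives $M$. Therefore
$$V_a(W)(x)=\sum_iV(E)(y_i\otimes x)\,x_i\qquad\text{and}\qquad V_a(M)=\sum_iV(E)(y_i\otimes x_i)=\tr V_a(W).$$
Lemma~\ref{L:ball}(c) gives $V_a(W)=\lambda_aV(W)=V(W)\lambda_a$. Since $\lambda_a^n=\lambda_{a^n}=0$ for large $n$, the endomorphism $V_a(W)$ is nilpotent, and its trace is zero.\qed

\section{Non-compact TQFTs from invariants of finite rank}

In this section we prove that the vanishing in Theorem~\ref{T:split}(b) and a rank condition are the only restrictions on the invariants of a nilpotent theory. We then classify the irreducible nilpotent theories.

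\subsection{The rank of an invariant}
An \emph{invariant} is a $\kk$-valued function $Z$ on the oriented diffeomorphism classes of closed connected 3-manifolds. It is \emph{multiplicative} if $Z(S^3)=1$ and $Z(M\#M')=Z(M)Z(M')$. We call it \emph{acyclic} if $Z(M)=0$ whenever $b_1(M)>0$. A theory $V$ \emph{realizes} $Z$ if there is $a\in V(S^2)$ with $Z(M)=V_a(M)$ for all $M$.

For a connected surface $\Sigma$ of genus $g$, let $\XX(\Sigma)$ and $\YY(\Sigma)$ be the sets of connected cobordisms $\emptyset\to\Sigma$ and $\Sigma\to\emptyset$. Denote by $\rk_g(Z)$ the rank of the matrix
$$\bigl(Z(Y\circ X)\bigr)_{X\in\XX(\Sigma),\,Y\in\YY(\Sigma)}.$$
The invariant has \emph{finite rank} if $\rk_g(Z)<\infty$ for all $g$. If $V$ realizes $Z$, then $Z(Y\circ X)=V(Y)V_a(X)$, so that
\begin{equation}\label{E:rank}
\rk_g(Z)\leq\dim V(\Sigma).
\end{equation}

A matrix with finitely many distinct rows has finite rank, and so does the entrywise product of two matrices of finite rank. We also need the following fact.

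\begin{lemma}\label{L:slice}
Let $U_j$ be a finite dimensional space of functions on a set $S_j$, for $1\leq j\leq n$. Let $\varphi$ be a function on $S_1\times\dots\times S_n$ which, for each $j$, lies in $U_j$ whenever all variables but the $j$-th are fixed. Then $\varphi\in U_1\otimes\dots\otimes U_n$.
\end{lemma}

\begin{proof}
The evaluations span $U_j^*$, so there are points $s_{j,i}\in S_j$ and a basis $(u_{j,i})_i$ of $U_j$ with $u_{j,i}(s_{j,l})=\delta_{i,l}$. Expanding in one variable at a time gives
$\varphi=\sum\varphi(s_{1,i_1},\dots,s_{n,i_n})\,u_{1,i_1}\otimes\dots\otimes u_{n,i_n}$.
\end{proof}

\subsection{Construction of the theory}
Let $Z$ be an acyclic invariant of finite rank. For a connected surface $\Sigma$, let $U_Z(\Sigma)$ be the space of functions on $\YY(\Sigma)$ spanned by the functions
$$[X]\co Y\mapsto Z(Y\circ X),\qquad X\in\XX(\Sigma).$$
Let $W$ be a connected cobordism in $\cob^\nc$ with outgoing components $\Sigma_1,\dots,\Sigma_n$, where $n\geq0$. We define $U_Z(W)$ in two cases.

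\smallskip\noindent
$\bullet$ \textbf{The source of $W$ is disconnected.} We put $U_Z(W)=0$.

\smallskip\noindent
$\bullet$ \textbf{The source $\Sigma$ of $W$ is connected.} For $\varphi\in U_Z(\Sigma)$ and $Y_j\in\YY(\Sigma_j)$, we put
\begin{equation}\label{E:action}
\bigl(U_Z(W)\varphi\bigr)(Y_1,\dots,Y_n)=\varphi\bigl((Y_1\sqcup\dots\sqcup Y_n)\circ W\bigr).
\end{equation}
If $\varphi=[X]$ and all variables except $Y_j$ are fixed, then the right side is $[X'](Y_j)$, where $X'\in\XX(\Sigma_j)$ is $W\circ X$ with the fixed $Y_i$ attached. So $U_Z(W)\varphi$ lies in $\bigotimes_jU_Z(\Sigma_j)$ by Lemma~\ref{L:slice}.

\begin{theorem}\label{T:real}
For every acyclic invariant $Z$ of finite rank, $U_Z$ is a nilpotent theory that realizes $Z$. Its dimension in genus $g$ is $\rk_g(Z)$, the least possible.
\end{theorem}

The proof is in Section~\ref{SS:pf-real}.

\begin{corollary}\label{C:char}
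An invariant is realized by a nilpotent theory if and only if it is acyclic and has finite rank. It is realized by some theory if and only if it is the sum of an acyclic invariant of finite rank and an invariant realized by a genuine theory.
\end{corollary}

\begin{proof}
The first statement combines Theorem~\ref{T:split}(b), inequality \eqref{E:rank} and Theorem~\ref{T:real}. The invariants realized by a direct sum are the sums of invariants realized by the summands, so the second statement follows from Theorem~\ref{T:split}(a).
\end{proof}

\subsection{Irreducible theories}
A nonzero theory $V$ is \emph{irreducible} if its only subtheories are $0$ and $V$, and every morphism with source $V$ is injective. By Theorem~\ref{T:split}(a), an irreducible theory is either genuine or nilpotent, and not both.

\begin{theorem}\label{T:irr}
Assume that $\kk$ is algebraically closed. Then $Z\mapsto U_Z$ is a bijection from the multiplicative acyclic invariants of finite rank to the isomorphism classes of irreducible nilpotent theories.
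\end{theorem}

The proof is in Section~\ref{SS:pf-irr}. One consequence is that chromatic invariants over finite fields lift to characteristic zero, whether or not the categories do.

\begin{corollary}
Let $\cc$ be as in Example~\ref{E:chr}, over a finite field $\F$, with m-trace unique up to a scalar. Let $\omega\co\F^\times\to\C^\times$ be a character, extended by $\omega(0)=0$. Then $\omega\circ\Kup_\cc$ is the invariant of an irreducible nilpotent theory over $\C$.
\end{corollary}

\begin{proof}
This invariant is multiplicative and acyclic. In each genus the matrix of $\Kup_\cc$ has finite rank over $\F$, so it has finitely many distinct rows. The same is then true for $\omega\circ\Kup_\cc$.
\end{proof}

\subsection{Proof of Theorem~\ref*{T:real}}\label{SS:pf-real}
Identities are preserved by \eqref{E:action}. Let $W$ and $W'$ be composable cobordisms in $\cob^\nc$ with $W'\circ W$ connected. Suppose that $W$ has $r\geq1$ components, $W'$ has $s$ components, and the middle surface has $m$ components. Let $\Gamma$ be the graph with one vertex for each component of $W$ or $W'$ and one edge for each component of the middle surface. It is connected, so $m\geq r+s-1$.

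Suppose first that every component of $W$ and of $W'$ has connected source. Then $m=s$, which forces $r=1$, so the source of $W'\circ W$ is connected. All the maps involved are given by \eqref{E:action}, and $U_Z(W'\circ W)=U_Z(W')U_Z(W)$ by associativity of gluing.

Suppose now that some component of $W$ or $W'$ has disconnected source. Then $U_Z(W')U_Z(W)=0$, and we must show that $U_Z(W'\circ W)=0$. This is the definition if the source of $W$ is disconnected. Otherwise $r=1$, and the component with disconnected source belongs to $W'$. Hence $m>s=r+s-1$, and $\Gamma$ contains a cycle. Some component of the middle surface is therefore non-separating in $W'\circ W$. It stays non-separating when connected manifolds $X,Y_1,\dots,Y_n$ are attached to the boundary components, so the resulting closed manifold has $b_1>0$. Since $Z$ is acyclic, \eqref{E:action} gives $U_Z(W'\circ W)[X]=0$.

Thus $U_Z$ is a theory. The product of $U_Z(S^2)$ is zero by definition, so $U_Z$ is nilpotent. We have $U_Z(\dot M)[B^3]=Z(M)$, so it realizes $Z$. The space $U_Z(\Sigma)$ is the row space of the matrix defining $\rk_g(Z)$, and minimality is \eqref{E:rank}.\qed

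\subsection{Proof of Theorem~\ref*{T:irr}}\label{SS:pf-irr}
The identity of a connected surface $\Sigma$ factors in $\cob^\nc$ through $\Sigma\sqcup S^2$. So any nonzero theory is nonzero on $S^2$.

Let $Z$ be multiplicative, acyclic and of finite rank. Gluing along a sphere is a connected sum, so $U_Z(S^2)$ is the line spanned by $[B^3]$. A nonzero subtheory contains this line, and hence every $[X]=U_Z(\dot X)[B^3]$. If a morphism sends $\varphi\in U_Z(\Sigma)$ to zero, then naturality gives $\varphi(Y)=U_Z(Y)\varphi=0$ for all $Y$, so $\varphi=0$. Thus $U_Z$ is irreducible. Its isomorphism class determines $Z$, which is the only invariant it realizes with value $1$ on $S^3$.

Conversely, let $V$ be irreducible and nilpotent, with $A=V(S^2)\neq0$.

\smallskip\noindent
\textbf{Step 1: $A^2=0$.} By Lemma~\ref{L:ball}(c), the subspaces $\bigcap_{a\in A}\ker\lambda_a\subset V(\Sigma)$ form a subtheory. Its value on $S^2$ is the annihilator of $A$, which is nonzero because $A$ is nilpotent. So this subtheory is $V$.

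\smallskip\noindent
\textbf{Step 2: connected cobordisms with disconnected source act by zero.} For connected $\Sigma$, let $V'(\Sigma)$ be the span of the vectors $(\id\otimes\xi)V_a(X)$, where $a\in A$, $X\co\emptyset\to\Sigma\sqcup F$ is connected, $F$ is any surface, and $\xi\in V(F)^*$. Taking $X=B^3$ shows that $V'(S^2)=A$.

Apply a connected cobordism $W$ with $m\geq1$ incoming components to a tensor product of such vectors, with data $(a_i,X_i,\xi_i)$. By Lemma~\ref{L:ball}(a), the result is
$$(\id\otimes\xi_1\otimes\dots\otimes\xi_m)V_{a_1\cdots a_m}(X'),$$
where $X'$ is the connected manifold formed by $W$ and the $X_i$. Contracting this tensor with linear forms on all but one of the outgoing components of $W$ gives a vector of $V'$. By Lemma~\ref{L:slice}, with the $S_j$ taken to be the dual spaces, $V'$ is a subtheory. Hence $V'=V$. If $m\geq2$, the displayed tensor is zero by Step 1.

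\smallskip\noindent
\textbf{Step 3: $V$ is a theory of functions.} Send $x\in V(\Sigma)$ to the function $Y\mapsto V(Y)x$ on $\YY(\Sigma)$. Under these maps, a connected cobordism with connected source acts by formula \eqref{E:action}, and the other connected cobordisms act by zero. So the images form a theory, and the maps form a morphism. This morphism is injective, and we identify $V$ with its image.

\smallskip\noindent
\textbf{Step 4: choice of the invariant.} The cobordism $S^2\to S^2\sqcup S^2$ given by $S^3$ minus three balls makes $A^*$ a commutative algebra. Its unit is $V(\dot S^3)$, and $V(\dot M)\cdot V(\dot M')$ is the linear form of the punctured manifold $M\#M'$. Since $\kk$ is algebraically closed, $A^*$ has a character, which is evaluation at some $a\in A$. The invariant $Z(M)=V_a(M)$ is then multiplicative. It is acyclic and of finite rank by Corollary~\ref{C:char}. Under the identification of Step 3 we have $V_a(X)=[X]$. So $U_Z$ is a nonzero subtheory of $V$, and $V=U_Z$.\qed

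\section{Homological theories and deformations}

In this section $\kk=\C$.

\subsection{Classification of the homological theories}
An invariant is \emph{homological} if $Z(M)$ depends only on the isomorphism class of the group $H_1(M)$. A function $f\co\Z\to\C$ is a \emph{quasi-polynomial} if, for some $N\geq1$, it is given by a polynomial on each residue class modulo $N$. It is \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime positive $m,n$. For multiplicative $f$, the formula
$$Z_f(M)=\prod_if(d_i),\qquad H_1(M)\cong\bigoplus_i\Z/d_i\Z,\quad d_i\geq0,$$
is independent of the decomposition and defines a multiplicative invariant.

\begin{theorem}\label{T:hom}
The map $f\mapsto U_{Z_f}$ is a bijection from the even multiplicative quasi-polynomials with $f(0)=0$ to the isomorphism classes of irreducible nilpotent theories whose invariant is homological.
\end{theorem}

The proof is in Section~\ref{SS:pf-hom}. Write $h(M)$ for the order of $H_1(M)$ if this group is finite, and $h(M)=0$ otherwise. For a prime $p$, put $r_p(M)=\dim H_1(M;\F_p)$.

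\begin{example}\label{E:t}
Let $p$ be a prime and $t\in\C^\times$. Put $f(m)=tm^2$ if $p$ divides $m$, and $f(m)=m^2$ otherwise. Then $Z_f=h^2t^{r_p}$. In particular, an irreducible theory may have transcendental invariants. On the other hand $f(m)=|m|$ is not a quasi-polynomial, so $h$ has infinite rank and is realized by no theory.
\end{example}

The parameter $t$ can be inserted into any irreducible nilpotent theory.

\begin{theorem}\label{T:deform}
Let $U_Z$ be an irreducible nilpotent theory, with $Z$ multiplicative, and let $n\geq1$. There are primes $p_1,\dots,p_n$ such that the invariants
$$Z^{(t)}(M)=Z(M)\prod_{i=1}^nt_i^{\,r_{p_i}(M)},\qquad t\in(\C^\times)^n,$$
define pairwise non-isomorphic irreducible nilpotent theories. In each genus their dimensions are bounded independently of $t$.
\end{theorem}

The proof is in Section~\ref{SS:pf-deform}. The dimensions may drop at special values of $t$. The theorem applies in particular to the multiplicative chromatic invariants of Example~\ref{E:chr}.

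\subsection{The homology of a gluing}
Fix a connected surface $\Sigma$ of genus $g$ and put $H=H_1(\Sigma)$. For $X\in\XX(\Sigma)$, $Y\in\YY(\Sigma)$ and $M=Y\circ X$, the Mayer--Vietoris sequence gives
\begin{equation}\label{E:MV}
H_1(M)=\coker\bigl(H\to H_1(X)\oplus H_1(Y)\bigr).
\end{equation}
Let $K_X$ and $C_X$ be the kernel and cokernel of $H\to H_1(X)$, and let $L_X$ be the kernel of $H\to H_1(X;\Q)$. By Poincar\'e--Lefschetz duality, $L_X$ is a direct summand of rank $g$. It contains $K_X$ with finite index. Put $c_X=|C_X|\cdot[L_X:K_X]$ if $C_X$ is finite, and $c_X=0$ otherwise. Choose a generator $\ell_X$ of $\Lambda^gL_X\subset\Lambda^gH$. We use the same notation for $Y$ and set
$$\Delta(X,Y)=\ell_X\wedge\ell_Y\in\Lambda^{2g}H\cong\Z.$$

\begin{lemma}\label{L:order}
We have $h(M)=c_Xc_Y|\Delta(X,Y)|$. If this number is nonzero, then $|\Delta(X,Y)|$ is the order of a subquotient of $H_1(M)$ generated by $2g$ elements.
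\end{lemma}

\begin{proof}
By \eqref{E:MV} there is an exact sequence
$$0\to H/(K_X+K_Y)\to H_1(M)\to C_X\oplus C_Y\to0.$$
So $H_1(M)$ is finite if and only if $C_X$ and $C_Y$ are finite and $L_X\cap L_Y=0$. The last condition means that $\Delta(X,Y)\neq0$. In that case $K_X\oplus K_Y$ has index $[L_X:K_X][L_Y:K_Y]$ in $L_X\oplus L_Y$, and the subquotient $H/(L_X\oplus L_Y)$ has order $|\Delta(X,Y)|$.
\end{proof}

Let $N\geq1$, and let $\theta$ be any function on the prime powers $q>1$ that divide $N$. For a finite $\Z/N\Z$-module $P\cong\bigoplus_i\Z/q_i\Z$, put $\Theta(P)=\prod_i\theta(q_i)$. This defines a multiplicative invariant $\Theta(M)=\Theta(H_1(M;\Z/N\Z))$.

\begin{lemma}\label{L:theta}
The rank $\rk_g(\Theta)$ is bounded in terms of $g$ and $N$ only.
\end{lemma}

\begin{proof}
Write $H_1(X;\Z/N\Z)=\bigoplus_q(\Z/q\Z)^{n_q}$. The image of $H$ in $(\Z/q\Z)^{n_q}$ is generated by $2g$ elements. By the Smith normal form, it lies in a free direct summand of rank at most $2g$. Hence $H_1(X;\Z/N\Z)=P_X\oplus R_X$, where $P_X$ contains the image of $H$ and has order bounded in terms of $g$ and $N$. Decompose $H_1(Y;\Z/N\Z)$ in the same way. Tensoring \eqref{E:MV} with $\Z/N\Z$ gives
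$$\Theta(M)=\Theta(R_X)\,\Theta(R_Y)\,\Theta\bigl(\coker(H\to P_X\oplus P_Y)\bigr).$$
Up to a scalar, the row of $X$ thus depends only on the isomorphism class of the map $H\to P_X$. The number of these classes is bounded in terms of $g$ and $N$.
\end{proof}

\subsection{Multiplicative recurrences}
Call $f\co\Z\to\C$ \emph{recurrent} if it satisfies a relation $\sum_{i=0}^d\alpha_if(m+i)=0$ for all $m\in\Z$, with constant coefficients and $\alpha_0\alpha_d\neq0$. Such a function is zero as soon as it has $d$ consecutive zeros. Recurrent functions form a vector space containing the quasi-polynomials.

Let $M_m$ be the result of $m$-surgery on the unknot, so that $H_1(M_m)=\Z/m\Z$.

\begin{lemma}\label{L:rec}
If $Z$ is realized by a theory $V$, then $m\mapsto Z(M_m)$ is recurrent.
\end{lemma}

\begin{proof}
We have $M_m=Y\circ T^m\circ X$, where $X$ and $Y$ are solid tori and $T$ is the mapping cylinder of a Dehn twist. So $Z(M_m)=V(Y)V(T)^mV_a(X)$. Apply the Cayley--Hamilton theorem to the invertible map $V(T)$.
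\end{proof}

We use the following theorem of Bell, Bruin and Coons \cite{BBC}, who extend work of S\'ark\"ozy and B\'ezivin. \emph{Let $f$ be a complex multiplicative function on the positive integers such that $\sum_{m\geq1}f(m)z^m$ is algebraic over $\C(z)$. Then either $f$ is eventually zero, or $f(m)=m^e\psi(m)$ for an integer $e\geq0$ and a periodic multiplicative function $\psi$.}

\begin{lemma}\label{L:shape}
Let $f\co\Z\to\C$ be even, multiplicative and recurrent. Then $f(m)=m^e\psi(m)$ on $\Z$, with $e\geq0$ and $\psi$ periodic of some period $N$. In particular $f$ is a quasi-polynomial.

Moreover, there is a primitive Dirichlet character $\chi$, of conductor $D$ dividing $N$, with the following properties. For $m\neq0$ put $\kappa(m)=\chi(m')$, where $m'$ is obtained from $m$ by removing all prime factors that divide $D$ and keeping the sign. For $m>0$ put $\theta(m)=\psi(m)/\kappa(m)$. Then:
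\begin{enumerate}
\item $\kappa(-1)=(-1)^e$;
\item $\theta(m)=\theta(\gcd(m,N))$ for all $m>0$;
\item $\theta(p^a)=0$ if $p$ divides $D$ and $p^a$ is the largest power of $p$ dividing $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\sum_{m\geq1}f(m)z^m$ is rational, and $f$ is not eventually zero because it is recurrent and $f(1)=1$. So $f(m)=m^e\psi(m)$ for $m>0$. Extend $\psi$ periodically to $\Z$. Then $f(m)-m^e\psi(m)$ is recurrent and vanishes for $m>0$, so it vanishes identically (with $0^0=1$).

Any two units modulo $N$ have coprime positive representatives. So $\psi$ restricts to a character of $(\Z/N\Z)^\times$, and we let $\chi$ be the primitive character inducing it. The equality $f(-1)=1$ gives (a).

The function $\theta$ is multiplicative and equals $1$ on the integers prime to $N$. Let $p$ divide $N$, let $p^a$ be as in (c), and let $k\geq a$. Suppose that $p$ divides $D$. Then there is $u>0$ prime to $N$ with $u\equiv1\pmod{N/p^a}$ and $\chi(u)\neq1$. Since $p^ku\equiv p^k\pmod N$, we get $\psi(p^k)\chi(u)=\psi(p^k)$, so $\theta(p^k)=0$. Suppose instead that $p$ does not divide $D$. Choose $u>0$ prime to $N$ with $u\equiv p^{k-a}\pmod{N/p^a}$. Since $p^k\equiv p^au\pmod N$, we get $\psi(p^k)=\psi(p^a)\chi(p)^{k-a}$. In both cases $\theta(p^k)=\theta(p^a)$, which proves (b) and (c).
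\end{proof}

\subsection{Proof of Theorem~\ref*{T:hom}}\label{SS:pf-hom}
By Theorem~\ref{T:irr}, we must identify the homological multiplicative acyclic invariants of finite rank.

Let $Z$ be one of them and put $f(m)=Z(M_m)$. Since $Z$ is homological and acyclic, $f$ is even and $f(0)=0$. Every $M$ has the first homology of a connected sum of manifolds $M_d$. Hence $f$ is multiplicative and $Z=Z_f$. By Theorem~\ref{T:real} and Lemmas~\ref{L:rec} and~\ref{L:shape}, $f$ is a quasi-polynomial.

Conversely, let $f$ be an even multiplicative quasi-polynomial with $f(0)=0$. Then $Z_f$ is acyclic and determines $f$. It remains to show that it has finite rank. We use the notation of Lemma~\ref{L:shape}, and let $\Theta$ be the invariant associated with $\theta$ and $N$. By part (b) of that lemma,
\begin{equation}\label{E:Zf}
Z_f(M)=h(M)^e\,\kappa(h(M))\,\Theta(M)\qquad\text{if }h(M)\neq0.
\end{equation}

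Fix $g$. Put $\gamma(0)=0$ and $\gamma(m)=m^e\kappa(m)$ for $m>0$. We define a function $\eta$ on $\Z$, writing $v_p$ for the $p$-adic valuation. If $D=1$, put $\eta=1$. If $D>1$, put $\eta(m)=\kappa(m)$ when $v_p(m)\leq2g\,v_p(N)$ for all primes $p$ dividing $D$, and $\eta(m)=0$ otherwise. In both cases $\eta$ has period $DN^{2g}$. We claim that for $M=Y\circ X$ and $\Delta=\Delta(X,Y)$,
\begin{equation}\label{E:factor}
Z_f(M)=\gamma(c_X)\gamma(c_Y)\cdot\Delta^e\cdot\eta(\Delta)\cdot\Theta(M).
\end{equation}

If $c_Xc_Y=0$, both sides vanish by Lemma~\ref{L:order}. Suppose that $\Delta=0$, so that the left side vanishes. If $e>0$, so does the right side. If $e=0$, then $\psi(N)=\psi(0)=f(0)=0$, so $\theta(N)=0$. As $H_1(M)$ has a summand $\Z$, we get $\Theta(M)=0$.

Suppose finally that $h(M)\neq0$. Lemmas~\ref{L:order} and~\ref{L:shape}(a) give
$$h(M)^e\kappa(h(M))=\gamma(c_X)\gamma(c_Y)\,\Delta^e\kappa(\Delta).$$
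In view of \eqref{E:Zf}, it suffices to check that $\eta(\Delta)=\kappa(\Delta)$ when $\Theta(M)\neq0$. Let $p$ divide $D$. If $\Theta(M)\neq0$, then by Lemma~\ref{L:shape}(c) the group $H_1(M)$ has no element of order $p^{v_p(N)}$. The same holds for the subquotient in Lemma~\ref{L:order}, which has $2g$ generators and order $|\Delta|$. Thus $v_p(\Delta)\leq2g\,v_p(N)$, and \eqref{E:factor} follows.

Now regard the four factors in \eqref{E:factor} as matrices indexed by $(X,Y)$. The first has rank at most one. The second is an entrywise power of the matrix $\ell_X\wedge\ell_Y$, whose rank is at most $\binom{2g}{g}$. In the third, the row of $X$ depends only on $\ell_X$ modulo $DN^{2g}$. The fourth has finite rank by Lemma~\ref{L:theta}. So $\rk_g(Z_f)<\infty$.\qed

\subsection{Proof of Theorem~\ref*{T:deform}}\label{SS:pf-deform}
For any choice of primes, $Z^{(t)}$ is multiplicative and acyclic. By Lemma~\ref{L:theta} with $N=p_i$, its rank in each genus is bounded independently of $t$. By Theorem~\ref{T:irr}, we only have to choose the primes so that $Z^{(t)}$ determines $t$.

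The function $m\mapsto Z(M_m)$ is recurrent and nonzero at $m=1$. So the set $S$ of positive integers at which it is nonzero has bounded gaps. The integers whose prime factors lie in a given finite set have density zero. We can therefore choose, inductively, $m_j\in S$ and a prime $p_j$ that divides $m_j$ but not $m_1\cdots m_{j-1}$. Then
$$Z^{(t)}(M_{m_j})=Z(M_{m_j})\;t_j\prod_{i<j,\ p_i\mid m_j}t_i,$$
and these numbers determine $t_1,\dots,t_n$ in turn.\qed

\section{Theories of superexponential growth}

In this section $\kk=\C$ and $\Sigma_g$ is a connected surface of genus $g$. A theory $V$ has \emph{exponential growth} if $\dim V(\Sigma_g)\leq C^g$ for some constant $C$ and all $g\geq1$. This property passes to subtheories, quotients, direct sums and tensor products.

\subsection{Comparison with chromatic categories}

\begin{lemma}\label{L:exp}
The theory of a chromatic category $\cc$ has exponential growth.
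\end{lemma}

\begin{proof}
Let $G$ be a projective generator. The proof of \cite[Theorem 2.3]{CGPV} shows that $\Skein(\Sigma_g)$ is a quotient of $\Hom_\cc(\mathbf 1,(G\otimes G\otimes G^*\otimes G^*)^{\otimes g})$. The projective objects $G\otimes G$ and $G\otimes G^*$ are retracts of $G^{\oplus m}$ for some $m$. By induction the tensor power above is a retract of $G^{\oplus m^{4g}}$, so $\dim\Skein(\Sigma_g)\leq m^{4g}\dim\Hom_\cc(\mathbf 1,G)$.
\end{proof}

For a nontrivial finite group $Q$, put $Z_Q(M)=1$ if every homomorphism $\pi_1(M)\to Q$ is trivial, and $Z_Q(M)=0$ otherwise.

\begin{theorem}\label{T:growth}
Each of the following invariants $Z$ defines an irreducible nilpotent theory $U_Z$.
\begin{enumerate}
\item $Z=h^2t^{r_p}$, where $p$ is a prime and $t\in\C$ is not an algebraic integer. In this case
$$\dim U_Z(\Sigma_g)\geq p^{g(g+1)/2}.$$
\item $Z=Z_Q$, where $Q$ is a non-abelian finite simple group. In this case there is $c>0$ such that, for all large $g$,
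$$2^{c|Q|^g}\leq\dim U_Z(\Sigma_g)\leq2^{|Q|^{2g}}.$$
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{SS:pf-growth}. Together with \eqref{E:rank} and Lemma~\ref{L:exp}, the theorem gives:

\begin{corollary}
No theory obtained from chromatic categories by taking direct sums, tensor products, subtheories and quotients realizes one of the invariants of Theorem~\ref{T:growth}.
\end{corollary}

\subsection{Proof of Theorem~\ref*{T:growth}}\label{SS:pf-growth}
(a) The theory exists by Example~\ref{E:t}, and we bound $\rk_g(Z)$ from below for $g\geq1$. Fix a symplectic basis of $H_1(\Sigma_g)$. The mapping class group surjects onto $\mathrm{Sp}(2g,\Z)$. So for each symmetric integer $g\times g$ matrix $B$, the graph of $B$ is the kernel in homology of some handlebody bounded by $\Sigma_g$. Gluing the handlebodies of $B$ and $B'$ gives a manifold with first homology $\coker(B-B')$.

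Let $B_1,\dots,B_n$ be symmetric integer matrices representing all symmetric matrices modulo $p$, so that $n=p^{g(g+1)/2}$. Let $k_{ij}$ be the corank of $B_i-B_j$ over $\F_p$. For an integer $s>0$, gluing the handlebodies of $B_i+psI$ and $B_j$ gives the submatrix
$$\bigl(\det(psI+B_i-B_j)^2\,t^{k_{ij}}\bigr)_{i,j}.$$
After division by $(ps)^{2g}$, it converges to $(t^{k_{ij}})_{i,j}$ as $s\to\infty$. We have $k_{ii}=g$, and $k_{ij}<g$ for $i\neq j$. So the determinant of the limit is the value at $t$ of a monic integer polynomial, and it is nonzero. The submatrix is therefore invertible for large $s$.

(b) The invariant $Z_Q$ is multiplicative because $\pi_1(M\#M')$ is a free product. It is acyclic because $\pi_1(M)$ maps onto $\Z$ when $b_1(M)>0$.

Let $R=\Hom(\pi_1(\Sigma_g),Q)/\Aut(Q)$, with its action of the mapping class group. For a connected manifold $X$ bounded by $\Sigma_g$, let $E(X)\subset R$ be the set of restrictions of the nontrivial homomorphisms $\pi_1(X)\to Q$. By van Kampen's theorem, $Z_Q(Y\circ X)=1$ if and only if $E(X)$ and $E(Y)$ are disjoint and neither contains the trivial class. The row of $X$ thus depends only on $E(X)$, and $\rk_g(Z_Q)\leq2^{|R|}\leq2^{|Q|^{2g}}$. In particular, Theorem~\ref{T:irr} applies.

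For the lower bound we use a theorem of Dunfield and Thurston \cite[Theorem 1.3]{DT}. \emph{For large $g$, the orbits of the mapping class group on the classes of surjections in $R$ correspond bijectively to $H_2(Q;\Z)/\mathrm{Out}(Q)$, through the image of the fundamental class. The group acts on each orbit as the full alternating group of that orbit.}

Let $O$ be the orbit corresponding to $0\in H_2(Q;\Z)$, and let $R'\subset R$ be the set of non-surjective classes. Every proper subgroup of $Q$ has order at most $|Q|/2$, so the number of non-surjective homomorphisms is at most a constant times $(|Q|/2)^{2g}$. Let $\widetilde Q$ be the universal central extension of $Q$. By Frobenius's formula, there are at least $|\widetilde Q|^{2g-1}$ homomorphisms $\pi_1(\Sigma_g)\to\widetilde Q$. They project to at least $|Q|^{2g}/|\widetilde Q|$ homomorphisms to $Q$, all of class zero because $H_2(\widetilde Q;\Z)=0$. Hence $|O|>\max(|R'|,4)$ for large $g$.

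Let $K$ be the kernel of the action of the mapping class group on $R'$. Its image in the simple group $\mathrm{Alt}(O)$ is a normal subgroup. If this image were trivial, then $\mathrm{Alt}(O)$ would be a quotient of a group of permutations of $R'$, which is impossible since $|O|!/2>|R'|!$. So $K$ maps onto $\mathrm{Alt}(O)$.

Let $S^3=Y\circ X$ be a Heegaard splitting of genus $g$. The sets $E(X)$ and $E(Y)$ are disjoint and omit the trivial class. A surjection that extends over a handlebody has class zero. So the surjective classes in $E(X)$, and those in $E(Y)$, form disjoint subsets of $O$. Both have size $k$, the number of generating $g$-tuples of $Q$ divided by $|\Aut(Q)|$. For large $g$ we have $k\geq c|Q|^g$, with $c=1/(2|\Aut(Q)|)$.

Reparametrize the boundaries of $X$ and $Y$ by two independent elements of $K$. This leaves $E(X)\cap R'$ and $E(Y)\cap R'$ unchanged, and it turns the surjective parts into two arbitrary $k$-element subsets of $O$. The value of $Z_Q$ on the glued manifold is $1$ if these subsets are disjoint, and $0$ otherwise. Now fix $k$ disjoint pairs in $O$, and consider the $2^k$ subsets consisting of one element from each pair. Each of them is disjoint from exactly one of the others. They give a permutation submatrix of size $2^k$, so $\rk_g(Z_Q)\geq2^k$.\qed

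\end{document}
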